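# Supersymmetric $\tan\beta$-enhanced corrections to $\overline B\to X_s\gamma$: chargino and neutralino subloops, and the heavy mass expansion to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** At large $\tan\beta$, the charged-Higgs contribution to $\overline B\to X_s\gamma$ receives enhanced two-loop corrections from superpartner loops at the $H^-\bar s_Lt$ vertex. Their full mass dependence is known for squark-gluino loops. We obtain it also for the chargino and neutralino loops, with arbitrary electroweak mixing and CP phases. All cases are described by four compact integrals. From these we derive the heavy mass expansion to all orders and prove that it converges up to the lowest two-superpartner threshold. We give an approximation with an explicit error bound valid for every $m_{H^\pm}$, and a closed form for degenerate superpartners. Finally, we show that the nondecoupling approximation has the wrong limit for $m_{H^\pm}\to\infty$. For degenerate squarks and gluino, the exact corrections to $C_7$ and $C_8$ tend to $1/6$ and $19/24$ of the approximate ones.

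## 1 Introduction

The decay $\overline B\to X_s\gamma$ is loop-induced in the Standard Model (SM), and is therefore sensitive to heavy new particles. For $E_\gamma>1.6$ GeV, the current prediction and experimental average are [1]
$$
{\rm BR(SM)}=(3.54\pm0.14)\times10^{-4},\qquad {\rm BR(exp.)}=(3.49\pm0.19)\times10^{-4}.\tag{1}
$$

In the minimal supersymmetric standard model (MSSM), one of the new contributions comes from the charged Higgs boson [2], whose mass we call $m_H$. Superpartner loops correct it by terms that grow with $\tan\beta$. These terms were first found from an effective two-Higgs-doublet Lagrangian [3,4], in which the subloop is taken at zero momentum. This is the nondecoupling approximation.

Borzumati, Greub and Yamada [5,6] evaluated the two-loop squark-gluino diagrams exactly. They compared the result numerically with the heavy mass expansion (HME), carried to second order. For $m_H\gtrsim M_{\rm SUSY}$ the expansion appeared not to converge, whereas its leading term remained accurate. Feng [7] added CP phases and gluino corrections to the chargino contribution. Degrassi, Gambino and Slavich [8] then completed the ${\cal O}(\alpha_s)$ calculation for minimal flavor violation. Their expressions are available as a program [9], in which the non-QCD $\tan\beta$-enhanced terms are still treated with the effective Lagrangian. Electroweak diagrams with a closed loop of heavy fermions, which form a different class, were studied in Ref. [10].

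We go beyond these works in two ways.

1. We calculate, for arbitrary masses, the $\tan\beta$-enhanced part of every diagram in which a superpartner triangle corrects the $H^-\bar s_Lt$ vertex. The gluino part is a new representation of a known result. To our knowledge, the chargino and neutralino parts were known only in the nondecoupling approximation. The triangles with two fermions require new two-loop functions.
2. We replace the numerical comparisons of Refs. [5,6] by analytic statements. These give all orders of the HME, its domain of convergence, an error bound uniform in $m_H$, and the limit $m_H\to\infty$.

Section 2 lists the couplings, and Section 3 contains the two-loop calculation. The approximations are analyzed in Section 4. Section 5 summarizes the results and their limitations.

## 2 $H^\pm$ couplings to quarks and superpartners

### 2.1 Couplings at the tree level

We use the MSSM conventions of Ref. [11], with $m_t=h_tv\sin\beta$ and $v=174$ GeV. The fermion masses are positive and the other parameters may be complex. Flavor is changed only by the CKM matrix $V$, and the Yukawa couplings of the first two generations are neglected. The relevant vertices are
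$$
{\cal L}\supset V_{tb}h_b\sin\beta\,H^+\bar tP_Rb+V_{ts}^*h_t\cos\beta\,H^-\bar sP_Rt .\tag{2}
$$
A correction to the second vertex is $\tan\beta$-enhanced if it survives for $\cos\beta\to0$.

### 2.2 Couplings entering the subloops

We label the three superpartner lines of a triangle as follows. Line 1 runs from the $t$ vertex to the $s$ vertex, line 2 from the $H^-$ vertex to the $s$ vertex, and line 3 from the $t$ vertex to the $H^-$ vertex. The Higgs boson couples either to two scalars (type S) or to two fermions (type F):
$$
\begin{aligned}
-{\cal L}_S&=\phi_3^\dagger\,\bar\psi_1(\lambda_LP_L+\lambda_RP_R)t+\kappa_S\,H^-\phi_2^\dagger\phi_3+c\,\phi_2\,\bar sP_R\psi_1,\\
-{\cal L}_F&=\phi_1^\dagger\,\bar\psi_3(\lambda_LP_L+\lambda_RP_R)t+\kappa_F\,H^-\bar\psi_2P_R\psi_3+c\,\phi_1\,\bar sP_R\psi_2 .
\end{aligned}\tag{3}
$$
The coupling $H^-\bar\psi_2P_L\psi_3$ is proportional to $\cos\beta$ and has been dropped.

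Let $\tilde t_i=U_{iL}\tilde t_L+U_{iR}\tilde t_R$, and let $N$ and ${\cal U},{\cal V}$ be the neutralino and chargino mixing matrices. The $F$-term of $H_U^+$ and the gaugino couplings of $H_D^-$ give
$$
\kappa_S=-V_{ts}^*h_t\mu\sin\beta\,U_{iR}^*,\qquad
\kappa_F=\sin\beta\Big[g_2\,{\cal U}_{l1}N_{k3}-\tfrac1{\sqrt2}\,{\cal U}_{l2}(g_2N_{k2}+g'N_{k1})\Big].\tag{4}
$$
The neutralino-quark-squark couplings are
$$
\begin{aligned}
\Gamma_L&=\tfrac1{\sqrt2}U_{iL}\big(g_2N_{k2}^*+\tfrac13g'N_{k1}^*\big)+h_tU_{iR}N_{k4}^*,\\
\Gamma_R&=h_tU_{iL}N_{k4}-\tfrac{2\sqrt2}3g'U_{iR}N_{k1},\qquad
\Gamma_s=\tfrac1{\sqrt2}\big(\tfrac13g'N_{k1}-g_2N_{k2}\big).
\end{aligned}
$$
Charge conservation allows four classes of triangles.

| type | lines 1, 2, 3 | $\lambda_L$ | $\lambda_R$ | $c$ | $Q_1$ for $C_7$ | $Q_1$ for $C_8$ |
|---|---|---|---|---|---|---|
| S | $\tilde g,\tilde s_L,\tilde t_i$ | $\sqrt2g_sU_{iL}$ | $-\sqrt2g_sU_{iR}$ | $\sqrt2g_sC_F$ | $0$ | $9/8$ |
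| S | $\chi_k^0,\tilde s_L,\tilde t_i$ | $\Gamma_L$ | $\Gamma_R$ | $\Gamma_s$ | $0$ | $0$ |
| F | $\tilde t_i,\chi_l^-,\chi_k^0$ | $\Gamma_L$ | $\Gamma_R$ | $V_{ts}^*(g_2U_{iL}^*{\cal V}_{l1}-h_tU_{iR}^*{\cal V}_{l2})$ | $2/3$ | $1$ |
| F | $\tilde s_L,\chi_k^0,\chi_l^+$ | $V_{ts}^*g_2\,{\cal U}_{l1}^*$ | $-V_{ts}^*h_t{\cal V}_{l2}$ | $\Gamma_s$ | $-1/3$ | $1$ |

The color factor $C_F=4/3$ is included in $c$. The quark charges are $(Q_t,Q_b)=(2/3,-1/3)$ for $C_7$ and $(1,1)$ for $C_8$. In both cases
$$
Q_H=Q_b-Q_t,\qquad Q_2=Q_b-Q_1,\qquad Q_3=Q_t-Q_1 .
$$
To obtain the charges for $C_8$, take the gluon field along a diagonal generator. The amplitude is linear in the resulting abelian charges, so the color sum replaces them by their averages. For the gluino the average is $C_A/2C_F=9/8$ times the charge of the $b$-quark.

## 3 $H^+$ contributions to $b\to s\gamma$ and $b\to sg$ at two loops

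### 3.1 Wilson coefficients

The coefficients are normalized by $H_{\rm eff}\supset-(4G_F/\sqrt2)V_{ts}^*V_{tb}(C_7{\cal O}_7+C_8{\cal O}_8)$, with ${\cal O}_7=(e/16\pi^2)m_b\bar s_L\sigma^{\mu\nu}b_RF_{\mu\nu}$ and ${\cal O}_8$ its gluonic counterpart. As in Ref. [6], we write
$$
C_{7,8}\big|_{H^\pm}=\frac{C^0+\Delta C}{1+\Delta_b\tan\beta},\tag{5}
$$
where the denominator contains the known correction to $m_b$.

A bar on an integration variable means $\bar x=1-x$. We define
$$
\begin{gathered}
a=xm_t^2+\bar xm_H^2,\quad w=ym_1^2+\bar ym_2^2,\quad \sigma=\frac wz+\frac{m_3^2}{\bar z},\quad D=\bar\xi a+\xi\sigma,\quad\delta=y-x,\\
P_t=Q_tx-Q_bx\bar x,\qquad P_1=Q_1y-Q_by\bar y,\qquad P_2=Q_2\bar y-Q_by\bar y,\\
p_t=Q_t(\bar x-x)+Q_b\bar x(3x-1),\qquad p_1=Q_1(\bar y-y)+Q_b\bar y(3y-1).
\end{gathered}\tag{6}
$$
In this notation the one-loop result [2] is
$$
C^0=-\tfrac12m_t^2J^0,\qquad J^0=\int_0^1dx\,\frac{P_t}a .\tag{7}
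$$

Our two-loop result is
$$
\boxed{\ \Delta C=\frac{v\tan\beta}{32\pi^2V_{ts}^*}\Big[\sum_Sc\,\kappa_S\big(\lambda_Rm_tm_1J_S+\lambda_LK_S\big)+\sum_Fc\,\kappa_Fm_2\big(\lambda_Rm_tm_3J_F+\lambda_LK_F\big)\Big]\ }\tag{8}
$$
where the sums run over the rows of the table and over $i,k,l$. With $\int d\Omega=\int_0^1dx\,dy\,dz\,d\xi/z$, the loop functions are
$$
J_S=\int d\Omega\,\frac{\bar\xi}{D^2}\Big[\bar\xi P_t+\xi\frac{P_1}z-Q_b\delta^2\xi\bar\xi\Big],\tag{9}
$$
$$
J_F=\int d\Omega\,\frac{\bar\xi}{D^2}\Big[\bar\xi P_t+\xi\Big(\frac{P_2}z+\frac{Q_3}{\bar z}\Big)-Q_b\delta^2\xi\bar\xi\Big],\tag{10}
$$
$$
K_S=\int d\Omega\,\frac{\bar\xi}D\Big[\bar\xi z\,p_t+\xi p_1+3Q_b\delta^2\xi\bar\xi z\Big],\tag{11}
$$
$$
\begin{aligned}
K_F={}&\int d\Omega\,\frac{\bar\xi}D\Big[\bar\xi\bar z\,p_t-\xi Q_3+3Q_b\delta^2\xi\bar\xi\bar z+\frac{2P_2}w\Big(\bar\xi a+\xi w+\xi\frac{m_3^2}{\bar z}\Big)\Big]\\
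&+\int_0^1dy\,\frac{P_2}w\Big(\ln\frac w{\mu_R^2}-1\Big).
\end{aligned}\tag{12}
$$
Here $\mu_R$ is the renormalization scale. The integrals converge absolutely, and no mass differences appear in denominators.

The $K_F$ terms do not vanish with the quark mass, so internal $u$- and $c$-quarks must be added. Their terms follow from the square bracket of Eq. (8) by setting $t\to q$ and $h_q=m_q=0$, and multiplying by $V_{qb}/V_{tb}$.

The gluino part of Eq. (8) reads
$$
\Delta C^{\tilde g}=\frac{C_F\alpha_s}{4\pi}\,\mu m_t\tan\beta\sum_i\Big[|U_{iR}|^2m_tm_{\tilde g}J_S-U_{iR}^*U_{iL}K_S\Big].\tag{13}
$$

### 3.2 Evaluation of the diagrams

We use Schwinger's propagators in a constant background field [12], which sum all points of emission at once. The resulting parametric form is related to the one introduced for $g-2$ by Cvitanović and Kinoshita [13].

**Propagators.** In Euclidean space let $\nabla_\mu=\partial_\mu+iQA_\mu$ and $\mathbb F=\frac i2\gamma_\mu\gamma_\nu F_{\mu\nu}$, so that $(\gamma\cdot\nabla)^2=\nabla^2+Q\mathbb F$. Let $\ell_e$ be the vector from the start to the end of line $e$. The $t$ and $H$ lines start at the $b$ vertex. To first order in $F$, a scalar propagator is a straight Wilson line times
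$$
\int_0^\infty\frac{d\alpha_e}{(4\pi\alpha_e)^2}\,e^{-\alpha_em_e^2-\ell_e^2/4\alpha_e}.
$$
A fermion propagator equals $\frac12\{m-\gamma\cdot\nabla,(m^2-\nabla^2-Q\mathbb F)^{-1}\}$. Its integrand therefore has the additional factor
$$
m_e+\gamma\cdot n_e+\tfrac12Q_e\alpha_e\{\mathbb F,\,m_e+\gamma\cdot n_e\},\qquad n_e=\ell_e/2\alpha_e .\tag{14}
$$
The chiral projectors in Eqs. (2) and (3) leave two possibilities. With $\lambda_R$, every fermion supplies its mass. With $\lambda_L$, the top quark and the next fermion $f$ supply $\gamma\cdot n$. Here $f=1$ for type S. For type F, $f=3$ and line 2 supplies $m_2$.

**Vertex positions.** We substitute
$$
(\alpha_t,\alpha_H)=\frac\tau{\omega_x}(x,\bar x),\quad(\alpha_1,\alpha_2)=\frac\tau{\omega_y}(y,\bar y),\quad\alpha_3=\frac\tau{\omega_3},\quad(\omega_x,\omega_y,\omega_3)=(\xi,\bar\xi z,\bar\xi\bar z),
$$
$$
\ell_t=\eta_x-x\zeta,\quad\ell_H=\eta_x+\bar x\zeta,\quad\ell_1=\eta_y+y\zeta,\quad\ell_2=\eta_y-\bar y\zeta,\quad\ell_3=\zeta .
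$$
Then $\eta_x,\zeta,\eta_y$ are independent Gaussian vectors. Their variances per component are $2\tau x\bar x/\omega_x$, $2\tau$ and $2\tau y\bar y/\omega_y$. The Gaussian integral is $(\omega_x\omega_y\omega_3)^2/(4\pi\tau)^4$, and the Jacobian of the $\alpha_e$ is $\tau^4\bar\xi/(\omega_x^3\omega_y^3\omega_3^2)$. The remaining measure is thus
$$
\frac1{(16\pi^2)^2}\,\frac{d\Omega\,d\tau}\xi\,e^{-\tau D/(\xi\bar\xi)} .\tag{15}
$$
The separation of the $s$ and $b$ vertices is $Z=\eta_x+\eta_y+\delta\,\zeta$. Its variance is $2R$, where
$$
R=\tau\big(x\bar x/\omega_x+y\bar y/\omega_y+\delta^2\big).
$$
The covariances of $n_t$ with $(\eta_x,\zeta,\eta_y)$ are $(\bar x,-\omega_x,0)$. Those of $n_f$ are $(0,\omega_f,\nu_f)$, where $\omega_1\equiv\omega_y$, $\nu_1=\bar y$ and $\nu_3=0$. Per component, we also have
$$
\langle n_tn_f\rangle=-\frac{\omega_x\omega_f}{2\tau},\qquad\langle n_tZ\rangle=\bar x-\delta\,\omega_x,\qquad\langle n_fZ\rangle=\nu_f+\delta\,\omega_f .
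$$

**The dipole operator.** The operator $\bar s\,\mathbb FP_Rb$ has three sources.

1. The spin terms in Eq. (14).
2. The expansion of the $b$ field about the $s$ vertex, $e^{-Z\cdot\nabla}b$. Its second-order term gives $\nabla^2b$, which is $-Q_b\mathbb Fb$ by the equation of motion. The zeroth-order term alone only shifts the quark mass matrix.
3. The Wilson lines. Once the line used to transport $b$ is removed, they give a phase $e^{-i\Phi}$.

To find $\Phi$, decompose the charge flow into three triangles carrying $Q_b$, $Q_H$ and $Q_2$. With $uFu'\equiv u_\mu F_{\mu\nu}u'_\nu$, this gives
$$
\begin{aligned}
2\Phi&=Q_b\,\ell_tF\ell_1-Q_H\,\ell_tF\ell_3+Q_2\,\ell_3F\ell_1\\
&=Q_b\,\eta_xF\eta_y+(Q_by-Q_H)\,\eta_xF\zeta+(Q_2-Q_bx)\,\zeta F\eta_y .
\end{aligned}
$$

In the $\lambda_R$ terms the phase averages to zero. The coefficient of $\mathbb F$ is $W=\sum_{\rm fermions}Q_e\alpha_e-Q_bR$, that is,
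$$
W_S=\tau\Big[\frac{P_t}{\omega_x}+\frac{P_1}{\omega_y}-Q_b\delta^2\Big],\qquad
W_F=\tau\Big[\frac{P_t}{\omega_x}+\frac{P_2}{\omega_y}+\frac{Q_3}{\omega_3}-Q_b\delta^2\Big].\tag{16}
$$

In the $\lambda_L$ terms we use $\gamma_\mu\mathbb F\gamma_\mu=0$ and Wick's theorem. In particular,
$$
\big\langle(\gamma\cdot n_f)(\gamma\cdot n_t)\,(-\tfrac i2)\,uFu'\big\rangle=\mathbb F\,\big[\langle n_tu\rangle\langle n_fu'\rangle-\langle n_tu'\rangle\langle n_fu\rangle\big].
$$
The three sources then contribute, in the order listed,
$$
\begin{aligned}
&-\frac{\omega_x\omega_f}\tau\big(Q_t\alpha_t+Q_f\alpha_f+[2Q_2\alpha_2]_{\rm type\ F}\big),\\
&Q_b\Big[\frac{2\omega_x\omega_f}\tau R-(\bar x-\delta\,\omega_x)(\nu_f+\delta\,\omega_f)\Big],\\
&Q_b\bar x\nu_f+(Q_by-Q_H)\bar x\omega_f-(Q_2-Q_bx)\omega_x\nu_f .
\end{aligned}
$$
Their sums for the two types are
$$
\begin{aligned}
W_S'&=\omega_yp_t+\omega_xp_1+3Q_b\delta^2\omega_x\omega_y,\\
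W_F'&=\omega_3p_t-\omega_xQ_3+3Q_b\delta^2\omega_x\omega_3-2\frac{\omega_x\omega_3}{\omega_y}P_2 .
\end{aligned}\tag{17}
$$
Integrating Eqs. (16) and (17) over $\tau$ with the measure (15) gives Eqs. (9)–(11) and the first three terms of Eq. (12).

At one loop the same steps give $-V_{ts}^*h_t\cos\beta\;m_tJ^0/16\pi^2$. At two loops they give the square bracket of Eq. (8) divided by $(16\pi^2)^2$. The $b$ vertex and the overall sign are common to both. Comparison with Eq. (7) fixes the prefactor in Eq. (8).

### 3.3 Renormalization of $K_F$

The last term of $W_F'$ is singular at $z\to0$. This is the ultraviolet divergence of the loop formed by $t$, $H^-$ and line 3, which corrects the $b_R$-squark-higgsino vertex. All other terms are finite, including those multiplied by $\gamma_\mu\mathbb F\gamma_\mu={\cal O}(\epsilon)$.

In $d=4-2\epsilon$ dimensions, the factor 2 in the singular term becomes $d/2$. Up to a factor $1+{\cal O}(\epsilon^2)$, this term contributes
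$$
-(2-\epsilon)\int d\Omega\;P_2\,\frac{\xi\bar\xi\bar z}{zD}\Big(\frac{\mu_R^4\,\xi}{z\bar zD^2}\Big)^\epsilon .\tag{18}
$$
For $z\to0$ the factor multiplying $P_2$ behaves as $(\bar\xi/w)(\mu_R^4z/\xi w^2)^\epsilon$. We subtract and add this expression. The difference is integrable at $\epsilon=0$ and gives the fourth term of Eq. (12). The added part gives
$$
-\int_0^1dy\,\frac{P_2}w\Big[\frac1\epsilon+2\ln\frac{\mu_R^2}w+1\Big].
$$

The subloop has the pole $-1/\epsilon$, from $16\pi^2\int\frac{d^dk}{(2\pi)^d}(-k^2)/k^6$. Its minimal counterterm, inserted in the one-loop diagram made of lines 1 and 2, gives $\epsilon^{-1}\int dy\,(P_2/w)(\mu_R^2/w)^\epsilon$. The poles cancel and leave the second line of Eq. (12).

The dependence on $\mu_R$ is compensated by the corresponding part of the running of the higgsino coupling in the one-loop chargino contribution. In the last row of the table, the pole cancels in the sum over $u,c,t$. No internal vector or Goldstone bosons occur, so the result does not depend on gauge parameters.

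### 3.4 Checks

For heavy superpartners, $J_S$ and $J_F$ reduce to $IJ^0$, as shown in Section 4.1. Here
$$
I=\int_0^1\frac{dy\,dz}{z\sigma}\tag{19}
$$
is the usual zero-momentum triangle function, equal to $1/2M^2$ for equal masses $M$. Eq. (13) then gives
$$
\Delta C^{\tilde g}_{\rm nondec}=-\frac{C_F\alpha_s}{2\pi}\mu m_{\tilde g}\tan\beta\sum_i|U_{iR}|^2I\;C^0,
$$
in agreement with Eqs. (15) and (19) of Ref. [6].

For general masses, we have converted the photonic integrands ${\cal N}^\gamma_{H(2)}$ and ${\cal N}^\gamma_{H(1)}$ of Appendix B of Ref. [7] to Schwinger parameters. They become $W_S/Q_b$ and $W_S'/Q_b$, respectively.

The new weight $W_F'$ can be tested at $Q_1=0$ and $\alpha_1\to\infty$. Lines $t$ and 3 then merge into one line with $\alpha=\alpha_t+\alpha_3$. Their numerators combine to $(\gamma\cdot\nabla)^2$, which acts as $\partial_\alpha$ on the one-loop integrand. With $T=\alpha+\alpha_H$ and $u=\alpha_H/T=\bar x\omega_3$, the weight must become
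$$
T^2\partial_\alpha\big[T^{-2}(Q_t\alpha-Q_b\alpha\alpha_H/T)\big]=Q_t(2u-1)+Q_bu(2-3u).
$$
Eq. (17) reproduces this, since $\delta\to\bar x$, $\omega_x+\omega_3\to1$ and $P_2/\omega_y\to0$ in this limit.

## 4 Analytic results

### 4.1 The heavy mass expansion to all orders

Set $r=a/\sigma$. Every $\xi$ integral in Eqs. (9)–(12) is a combination of the functions
$$
\varphi_n(r)=\int_0^1\frac{\bar\xi^{\,n}d\xi}{\xi+\bar\xi r}=-\frac{\ln r+\sum_{k=1}^n(1-r)^k/k}{(1-r)^{n+1}}
=-\sum_{j\ge0}\partial_j\Big[\binom{n+j}n r^j\Big]\tag{20}
$$
and their first derivatives. The series holds for $r<1$. The derivative $\partial_j$ treats the binomial as a polynomial in $j$, and produces $\ln r$ when it acts on $r^j$. Substitution gives
$$
J_S=IJ^0+\sum_{j\ge0}\partial_j\int\frac{dx\,dy\,dz}{z\sigma^2}\,r^j(j+1)\Big[(j+2)P_t-(j+1)\frac{P_1}z+\frac{Q_b\delta^2}2(j+1)(j+2)\Big],\tag{21}
$$
$$
K_S=-\sum_{j\ge0}\partial_j\int\frac{dx\,dy\,dz}{z\sigma}\,r^j\,\frac{j+1}2\Big[(j+2)zp_t-jp_1-Q_bz\delta^2j(j+2)\Big].\tag{22}
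$$
For $J_F$, replace $P_1/z$ by $P_2/z+Q_3/\bar z$ in Eq. (21). For the first line of $K_F$, make in Eq. (22) the replacements
$$
zp_t\to\bar zp_t+\frac{2P_2a}w,\qquad p_1\to-Q_3+2P_2\Big(1+\frac{m_3^2}{\bar zw}\Big),\qquad z\delta^2\to\bar z\delta^2 .
$$
Under a common rescaling of $m_t^2$ and $m_H^2$, each term scales as a power times at most one logarithm. Expansions of this form are unique, so these series are the HME [14] of the loop functions.

**Convergence.** By analogy with small-momentum expansions [15], one expects the limit to be set by the threshold
$$
M_*=m_3+\min(m_1,m_2).\tag{23}
$$
*All four series converge geometrically for $\max(m_t,m_H)<M_*$. If $m_1\le m_2$ and $m_H>m_t$, all four diverge for $m_H>M_*$.*

For the first statement, note that $\min_z\sigma=(\sqrt w+m_3)^2\ge M_*^2$. Hence $r\le r_0\equiv\max(m_t^2,m_H^2)/M_*^2$. The functions $1/(z\sigma)$ and $1/(z\bar z\sigma)$ are bounded, and $\ln r$ is integrable. The $j$th term is therefore ${\cal O}(j^3r_0^j)$.

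For the second statement, regard $r^j/(z\sigma^2)$, or $r^j/(z\sigma)$, as a positive weight with integral ${\cal M}_j$. Then ${\cal M}_j^{1/j}\to r_0>1$, and the weight concentrates where $r$ is maximal. This happens at $x=0$, $z=z_*=m_1/M_*$ and, if $m_1<m_2$, at $y=1$. If $m_1=m_2$, the weight is uniform in $y$. The mean of $\delta^2$ thus tends to $\delta_*^2=1$ or $1/3$, respectively.

Only the $\delta^2$ term is cubic in $j$. The $j$th term of $J_S$ or $J_F$ is consequently
$$
\tfrac12Q_b\,\delta_*^2\,j^3\ln r_0\;{\cal M}_j\,[1+o(1)].
$$
For $K_S$ and $K_F$ there is an extra factor $-z_*$ and $-\bar z_*$, respectively. Since $Q_b\ne0$, the terms are unbounded, which completes the proof.

For degenerate superpartners the boundary is $m_H=2M_{\rm SUSY}$. Both spectra of Ref. [5] have $m_{\tilde g}<m_{\tilde s_L}$. For their lighter stop, the boundary lies at 1050 GeV for spectrum I and at 620 GeV for spectrum II. Below these masses, any poor behavior of the second-order result is an effect of truncation.

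### 4.2 An approximation valid for every $m_H$

The restriction on $m_H$ is removed if we keep the nondecoupling term exactly and neglect $m_t$ only in the remainder $\hat J_S=J_S-IJ^0$. Define
$$
L=\int_0^1\frac{dx}a=\frac{\ln(m_H^2/m_t^2)}{m_H^2-m_t^2},
$$
and let $\|\cdot\|$ be the maximum modulus on $[0,1]$. *For all values of the five masses,*
$$
\begin{aligned}
\big|\hat J_S-\hat J_S|_{m_t=0}\big|&\le m_t^2IL\Big[\frac{2\|P_t\|+|Q_b|}{M_*^2}+\frac{\|P_1\|}{\min(m_1^2,m_2^2)}\Big],\\
\big|K_S-K_S|_{m_t=0}\big|&\le m_t^2IL\,\big[\|p_t\|+\|p_1\|+|Q_b|\big].
\end{aligned}\tag{24}
$$

To prove this, use $\int d\xi\,(\xi+\bar\xi r)^{-2}=1/r$ to write
$$
\hat J_S=\int\frac{dx\,dy\,dz}{z\sigma^2}\,k(r),\qquad
k(r)=\int_0^1d\xi\,\frac{(\bar\xi^2-1)P_t+\xi\bar\xi P_1/z-Q_b\delta^2\xi\bar\xi^2}{(\xi+\bar\xi r)^2}.
$$
The numerator is bounded by $B\xi$, with $B=2\|P_t\|+|Q_b|+\|P_1\|/z$. Hence
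$$
r|k'(r)|\le B\int_0^1\frac{2r\xi\,d\xi}{(\xi+\bar\xi r)^3}=B .
$$
Setting $m_t=0$ thus changes $k$ by at most $B\ln(a/\bar xm_H^2)$. The integral of this logarithm over $x$ is $m_t^2L$. The first bound follows from $\sigma\ge M_*^2$ and $z\sigma\ge\min(m_1^2,m_2^2)$.

The second bound follows in the same way from $\int d\xi\,r/(\xi+\bar\xi r)^2=1$. The first bound also holds for $J_F$, with $P_1\to P_2$ and with $|Q_3|/m_3^2$ added in the bracket.

For $m_H\ge m_t$, both $P_t$ and $1/a$ increase with $x$. Chebyshev's inequality then gives $J^0\ge L\int P_t\,dx$, which is $7L/18$ for $C_7$ and $L/3$ for $C_8$. For squarks and gluino of common mass $M$, the $K_S$ term drops out of Eq. (13) by the unitarity of $U$. The error on $\Delta C^{\tilde g}$, in units of $\Delta C^{\tilde g}_{\rm nondec}$, is then at most
$$
\frac97\frac{m_t^2}{M^2}\quad\text{for }C_7,\qquad\frac{45}8\frac{m_t^2}{M^2}\quad\text{for }C_8 .\tag{25}
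$$
For $M=2$ TeV these bounds are about 1% and 4%, for every $m_H\ge m_t$.

**Closed form.** Take $m_1=m_2=m_3=M$. Let $\rho=m_H^2/M^2$, $\theta=\rho\,d/d\rho$, and $\Pi=\int P_1\,dy=Q_1/2-Q_b/6$. Then $\hat J_S|_{m_t=0}=I\,h(\rho)/m_H^2$, with
$$
h=\Big[Q_t+\frac{Q_b}6\theta(\theta-2)+2\Pi\,\theta\Big](\Lambda-\ln\rho+2)-\Pi\,\rho\,(\theta+1)\Lambda .\tag{26}
$$
Here $\Lambda$ is the standard function of two-loop vacuum diagrams with two equal masses [15],
$$
\Lambda=\int_0^1dz\,\frac{\ln(\rho z\bar z)}{1-\rho z\bar z},\qquad(\theta+1)\Lambda=\frac{2(\Lambda+\ln\rho)}{4-\rho}.\tag{27}
$$
For $\rho=4\sin^2(\phi/2)<4$ it equals $-2\,{\rm Cl}_2(\phi)/\sin\phi$. The second relation in Eq. (27) follows from this form, and eliminates all derivatives from Eq. (26).

To derive Eq. (26), substitute $\bar\xi x=1-u$ and $\xi=uu'$ in Eq. (9). Then $\bar\xi\,d\xi\,dx=u\,du\,du'$ and $D=\bar um_t^2+uE$, where $E=\bar u'm_H^2+u'\sigma$. After the $y$ integration, the bracket in Eq. (9) is
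$$
Q_t-(Q_t+Q_b)u+Q_b\big[u^2+u\bar uu'+\tfrac13uu'(uu'-1)\big]+\Pi\,uu'/z .
$$
For $m_t\to0$, the $u$ integral gives
$$
\frac1{E^2}\Big[Q_t\Big(\ln\frac E{m_t^2}-2\Big)-\frac{Q_b}2+\frac{Q_b}6(u'+u'^2)+\frac{\Pi u'}z\Big].
$$
Put $r_H=m_H^2/\sigma=\rho z\bar z$ and $G=r_H\ln r_H/(1-r_H)$. The $u'$ integral is
$$
\frac1{\sigma m_H^2}\Big[Q_t\Big(\ln\frac{m_H^2}{m_t^2}-1\Big)-\frac{Q_b}2+Q_tG+\frac{Q_b}6\theta(\theta-2)G-\frac\Pi z\,\theta G\Big].
$$
The first two terms reproduce $IJ^0$ for $m_t\to0$. In the other terms the measure is $dz/(z\sigma)=2I\bar z\,dz$. The symmetry $z\leftrightarrow\bar z$ replaces $2\bar z$ by 1, and $2\bar z/z$ by $\rho/r_H-2$. Finally, $\int G\,dz=\Lambda-\ln\rho+2$ and $\int dz\,(\theta G)/r_H=(\theta+1)\Lambda$, which gives Eq. (26).

The same steps apply to $J_F$. There $\Pi=Q_2/2-Q_b/6$, and $-2Q_3\theta$ is added in the square bracket of Eq. (26).

For the gluino at $m_H=M$ we have $\Lambda=-(4/\sqrt3)\,{\rm Cl}_2(\pi/3)$, and
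$$
h_7(1)=\tfrac{29}{54}(\Lambda+2)\simeq-0.18,\qquad h_8(1)=\tfrac{23}{36}\Lambda+\tfrac{119}{72}\simeq0.16 .\tag{28}
$$
For $M=10m_t$ these shift $\Delta C^{\tilde g}_7$ and $\Delta C^{\tilde g}_8$ by about $-7\%$ and $+5\%$. This is consistent with the small deviations found in Ref. [6] for $m_H\sim M_{\rm SUSY}$.

### 4.3 The limit of a very heavy charged Higgs boson

The deviations do not stay small as $m_H$ grows. *At fixed superpartner masses and mixing,*
$$
\lim_{m_H\to\infty}\frac{\Delta C^{\tilde g}}{\Delta C^{\tilde g}_{\rm nondec}}=\frac{\int_0^1dy\,P_1/w}{Q_t\sum_i|U_{iR}|^2I}.\tag{29}
$$

For the proof, let $\langle\cdot\rangle_r$ be the average over $\xi$ with the probability density $r/(\xi+\bar\xi r)^2$. Eq. (9) becomes
$$
(m_H^2-m_t^2)J_S=\int\frac{dy\,dz}{z\sigma}\int_{m_t^2}^{m_H^2}\frac{da}a\Big\langle\bar\xi^2(P_t-Q_b\delta^2\xi)+\xi\bar\xi\,\frac{P_1}z\Big\rangle_r .
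$$
Since $\langle\bar\xi^2\rangle_r\le\min(1,1/r)$, the first term stays bounded as $m_H\to\infty$.

In the second term we use $\langle\xi\bar\xi\rangle_r=r\partial_r\langle\xi\rangle_r$, and obtain
$$
\int\frac{dy\,dz\,P_1}{z^2\sigma}\Big[\langle\xi\rangle_{m_H^2/\sigma}-\langle\xi\rangle_{m_t^2/\sigma}\Big].
$$
The average $\langle\xi\rangle_r$ is ${\cal O}(r\ln r)$ at small $r$ and $1-{\cal O}(r^{-1}\ln r)$ at large $r$. Moreover, $z\sigma=w+{\cal O}(z)$ at small $z$. The $z$ integral is therefore logarithmic, with a cutoff at $z\sim w/m_H^2$, and
$$
m_H^2J_S=\ln m_H^2\int_0^1dy\,\frac{P_1}w+{\cal O}(1).
$$

Because $\sum_iU_{iR}^*U_{iL}=0$, only the difference of $K_S$ between the two stops enters Eq. (13). The bracket in Eq. (11) is bounded, and $\int_0^\infty(dr/r)\langle\xi\bar\xi\rangle_r=1$. It follows that
$$
(m_H^2-m_t^2)\Big|\frac{\partial K_S}{\partial m_3^2}\Big|\le{\rm const}\times\int\frac{dy\,dz}{z\bar z\sigma}<\infty ,
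$$
so $K_S$ contributes no logarithm. Finally, $m_H^2J^0=Q_t\ln m_H^2+{\cal O}(1)$, which proves Eq. (29).

For degenerate squarks and gluino, the limit (29) is $2\Pi/Q_t$. This is **$1/6$ for $C_7$ and $19/24$ for $C_8$**. Eqs. (26) and (27) give the same limits independently, together with the constant terms. For $m_t\ll M\ll m_H$,
$$
\frac{m_H^2J_S}I\simeq
\begin{cases}
\dfrac23\ln\dfrac{M^2}{m_t^2}+\dfrac19\ln\dfrac{m_H^2}{M^2}+\dfrac{11}{18}&\text{for }C_7,\\[2ex]
\ln\dfrac{M^2}{m_t^2}+\dfrac{19}{24}\ln\dfrac{m_H^2}{M^2}+\dfrac1{24}&\text{for }C_8 .
\end{cases}\tag{30}
$$
The nondecoupling approximation gives instead $\frac23\ln(m_H^2/m_t^2)-\frac12$ and $\ln(m_H^2/m_t^2)-\frac32$. It reproduces the logarithm between $m_t$ and $M$, but not the one between $M$ and $m_H$. For $C_8$ the two coefficients happen to be close, because the gluino radiates gluons. For $C_7$ they differ by a factor of six.

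## 5 Conclusion

We have calculated the $\tan\beta$-enhanced two-loop contributions to $C_7$ and $C_8$ from all superpartner triangles at the $H^-\bar s_Lt$ vertex, for arbitrary masses. The result, Eqs. (8)–(12), extends the exact treatment of this vertex from gluino loops to chargino and neutralino loops.

The same representation gives the HME to all orders. The expansion converges below the threshold $M_*$, and for $m_1\le m_2$ this boundary is sharp. The approximation of Section 4.2 holds on both sides of the threshold, with the error bounds (24). The nondecoupling approximation fails logarithmically for $m_H\gg M_{\rm SUSY}$, as quantified by Eqs. (29) and (30).

Two limitations remain. First, these diagrams are not the full two-loop electroweak correction. That also contains, for example, $H^\pm$ mixing with $G^\pm$ and $W^\pm$, closed superpartner loops, and further corrections to the chargino contribution. Second, our statements hold at fixed order, and very large logarithms would have to be resummed. We therefore derive no new bound on $m_H$ from Eq. (1).
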